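\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[text={16cm,22cm}]{geometry}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\MO}{MO\langle n+1\rangle}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Diff}{Diff}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
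\numberwithin{equation}{section}

\begin{document}
\title{The optimal range for splitting the Madsen--Tillmann spectra $MT\theta_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pedersen and Senger showed that $MT\theta_n$ splits as
$\Sigma^{-2n}\MO\oplus\Sigma^{\infty-2n}\RP^\infty_{2n}$ through degree
$\lfloor n/2\rfloor-6$. We prove that the optimal range is $n-2\log_2n+O(1)$.
We determine it exactly for every odd $n$, and for every even $n$ outside an
explicit set with $O(\log^2x)$ elements below $x$. The splitting comes from a
fiberwise Adams resolution, and the obstruction to extending it comes from the
half-spin representations. As an application, the formula of Pedersen and Senger
for $H_2(B\Diff(W_g^{2n},D^{2n});\Z)$ holds for all $n\geq 9$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $W^{2n}_g$ for the connected sum of $g$ copies of $S^n\times S^n$. For
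$2n\neq4$, Galatius and Randal-Williams identify the homology of
$B\Diff(W^{2n}_g,D^{2n})$ in degrees at most $\frac{g-3}{2}$ with that of
$\Omega^\infty_0MT\theta_n$ \cite[Theorem 4.1]{GRWguide}. The spectrum
$MT\theta_n$ is the Thom spectrum of the negative of the tautological bundle over
$\tau_{>n}BO(2n)$. Stabilizing this bundle gives a cofiber sequence
\begin{equation}\label{eq:main}
F_n\longrightarrow\Sigma^{2n}MT\theta_n\longrightarrow \MO
\xrightarrow{\ \partial\ }\Sigma F_n,
\end{equation}
in which $F_n$ agrees with $\Sigma^\infty\RP^\infty_{2n}$ through degree $3n-1$.

This sequence was used in \cite{GRWab} to compute $\pi_1MT\theta_n$, and with it
the abelianizations of mapping class groups. Pedersen and Senger
\cite[Theorem 1.1]{PS} then proved that it splits after applying
$\tau_{\leq\ell}$ for $\ell=2n+\lfloor n/2\rfloor-6$, which is the best range we
know of in the literature. Their theorem covers about half of the degrees between
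$2n$ and $3n-1$, and one might hope for a splitting in all of them. We show that
the splitting holds in nearly all of them, but fails in the last $2\log_2n$ or so.

\subsection{Results}
We say that \eqref{eq:main} \emph{splits after $\tau_{\leq\ell}$} if
$\tau_{\leq\ell}F_n\to\tau_{\leq\ell}\Sigma^{2n}MT\theta_n$ has a retraction. Let
$\ell(n)$ be the largest such $\ell$.

The answer involves three elementary functions. Let $\phi(n)$ be the number of
integers in $[1,n]$ congruent to $0,1,2$ or $4$ modulo $8$. For $s\in\Z$ put
\[
\kappa_n(s)=\begin{cases}
2s-1&\text{if $n$ is even and }s\equiv2\pmod4,\\
2s-2&\text{if $n$ is even and }s\equiv3\pmod4,\\
2s&\text{otherwise.}\end{cases}
\]
For $N>2n$ and $t=\lfloor\log_2N\rfloor$ put
\[
\mu(n,N)=\begin{cases}t-1&\text{if }2^t<2n\text{ and }N<3\cdot2^{t-1},\\
t&\text{otherwise.}\end{cases}
\]
Finally, let $N(n)$ be the least integer $N>2n$ such that
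\begin{equation}\label{eq:N}
N-2n\geq\kappa_n\big(\phi(n)-\mu(n,N)\big).
\end{equation}

\begin{theorem}\label{thm:split}
For every $n\geq1$, the sequence \eqref{eq:main} splits after $\tau_{\leq\ell}$
for $\ell=N(n)-2$. Hence
\[
\tau_{\leq d}MT\theta_n\simeq\tau_{\leq d}\Sigma^{-2n}\MO\oplus
\tau_{\leq d}\Sigma^{\infty-2n}\RP^\infty_{2n}
\]
for $d\leq N(n)-2n-2$, and in particular for
$d\leq n-2\lfloor\log_23n\rfloor-4$.
\end{theorem}

Call an even number $n$ \emph{exceptional} if it has the form $2^p-2^q$, or if
one of $n$ and $3n$ lies in an interval $[2^p,2^p+2p+8)$. There are
$O(\log^2x)$ exceptional numbers below $x$.

\begin{theorem}\label{thm:sharp}
Let $n\geq1$.
\begin{enumerate}
\item If $n$ is odd, then $\ell(n)=N(n)-2$.
\item If $n$ is even and not exceptional, then
\[\ell(n)=N(n)-2=2n+\kappa_n\big(\phi(n)-\lfloor\log_23n\rfloor\big)-2.\]
\item If $n$ is even, then $N(n)-2\leq\ell(n)\leq N(n+1)-2\leq N(n)+6$.
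\end{enumerate}
In all cases $|\ell(n)-(3n-2\log_2n)|<8$. For $\ell>\ell(n)$ there is not even an
abstract equivalence between $\tau_{\leq\ell}\Sigma^{2n}MT\theta_n$ and
$\tau_{\leq\ell}\MO\oplus\tau_{\leq\ell}F_n$.
\end{theorem}

Here are some values, in the grading of $MT\theta_n$:
\[
\begin{array}{c|cccccc}
n&9&17&25&50&100&1000\\\hline
\text{range of \cite{PS}}&-2&2&6&19&44&494\\
\text{optimal range }\ell(n)-2n&2&8&12&34&82&976
\end{array}
\]

\begin{remark}
For exceptional $n$ we do not determine $\ell(n)$. Part (3) only confines it to
an interval of length at most $8$.
\end{remark}

The following corollary was proved for $n\geq16$ in \cite{PS}.

\begin{corollary}\label{cor:H2}
Let $n\geq9$ and $g\geq7$, and put
$G_k=\pi_{2n+k}\MO\oplus\pi_{2n+k}\Sigma^\infty\RP^\infty_{2n}$. Then
$H_2(B\Diff(W^{2n}_g,D^{2n});\Z)\cong H_2(G_1;\Z)\oplus G_2$.
\end{corollary}

\subsection{Sketch of the proof}
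For Theorem \ref{thm:split} we follow the strategy of \cite{PS}: Stong's
calculations \cite{Stong} show that $\partial$ has high Adams filtration on a
skeleton, and a vanishing line then forces it to be null. In \cite{PS} the
filtration is gained by comparing with $MO\langle k+1\rangle$ for $k<n$. The
corresponding fiber is a stunted projective space only through degree about
$2n+k$, and this forces $k$ to be about $n/2$.

We instead resolve the fiber as a parametrized spectrum over $BO$. The layers of
this resolution are untwisted up to degree about $4n$, so $k$ can be taken to be
about $2\log_2n$. This is a stable form of the modified Postnikov towers of Gitler
and Mahowald \cite{GM}. Connective covers of $BO$ were used in such lifting
problems by Davis \cite{Davis}, and the related problem of finding the geometric
dimension of bundles over real projective spaces was treated in \cite{DGM}.

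For Theorem \ref{thm:sharp} we observe that a splitting makes the class
$2^{n-1}\prod\cosh(x_i/2)$ integral in $K$-theory, up to a term coming from the
Euler class. This use of the half-spin representations goes back to Atiyah and
Hirzebruch \cite{AH} and Mayer \cite{Mayer}. We test integrality on smash
products of complex projective spaces. The logarithm comes from the denominator
of $B_j/j$, where $B_j$ is a Bernoulli number and $j$ is a power of $2$. For
even $n$ we must also separate this term from the Euler class and use real
$K$-theory, and it is in these steps that we exclude the exceptional $n$.

\subsection{Conventions}
As in \cite{PS}, $BO\langle k\rangle=\tau_{\geq k}BO$ and $MO\langle k\rangle$ is
its Thom spectrum. Throughout, $B=BO\langle n+1\rangle$ and $h=\phi(n)$. Note that
\[
n-1\leq2h\leq n+1\ \text{ for odd }n,\qquad n\leq2h\leq n+2\ \text{ for even }n.
\]
Cohomology has $\F_2$ coefficients unless stated otherwise. We write $\A$ for the
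Steenrod algebra, $H=H\F_2$, and $\bar H$ for the fiber of $\Sph\to H$. The smash
product is $\otimes$, and $\bar H^s=\bar H^{\otimes s}$. We write $\nu$ for the
$2$-adic valuation and $\alpha(c)$ for the number of ones in the binary expansion
of $c$.

\section{The connecting map}\label{sec:connecting}

In this section we reduce the splitting problem to a question about skeleta, and
we describe $\partial$ fiberwise.

Let $\gamma$ be the universal stable bundle of rank $0$. As in \cite{PS}, we
identify $\MO$ with the Thom spectrum of $-\gamma$ over $B$. Choose a CW structure
on $B$ with finite skeleta $B^{(N)}$, and let $E_N$ be the Thom spectrum of
$-\gamma$ over $B^{(N)}$.

\begin{lemma}\label{lem:criterion}
For $N=\ell+1$ the following are equivalent.
\begin{enumerate}
\item The sequence \eqref{eq:main} splits after $\tau_{\leq\ell}$.
\item There is an equivalence
$\tau_{\leq\ell}\Sigma^{2n}MT\theta_n\simeq\tau_{\leq\ell}\MO\oplus\tau_{\leq\ell}F_n$.
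\item The restriction of $\partial$ to $E_N$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (3). The cofiber of $E_N\to\MO$ is $(N+1)$-connective, so $\partial$
becomes null in $\Sigma\tau_{\leq\ell}F_n$. Thus $F_n\to\tau_{\leq\ell}F_n$ extends
over $\Sigma^{2n}MT\theta_n$, which gives (1). The long exact sequence of homotopy
groups shows that (1) implies (2).

To deduce (3) from (2) we count, in the spirit of \cite{Miyata}. For $q\geq1$ put
$A=\tau_{\leq\ell}(F_n/q)$. The sequence of finite groups
\[[\MO,A]\to[\Sigma^{2n}MT\theta_n,A]\to[F_n,A]\]
is exact. By (2), the order of the middle group is the product of the other two
orders, so the second map is onto. Therefore $\Sigma^{-1}\partial$ becomes null in
$A$. Since $\Sigma^{-1}E_N$ has dimension at most $\ell$, the restriction of
$\Sigma^{-1}\partial$ to it is already null in $F_n/q$. So $\partial|_{E_N}$ is
divisible by every $q$ in the finitely generated group $[E_N,\Sigma F_n]$, and
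hence is zero.
\end{proof}

\begin{constr}
Let $\C_m$ be the parametrized spectrum over $BO$ whose value at $x$ is the
cofiber of $\Sigma^\infty_+BO(m)_x\to\Sph$, where $BO(m)_x\simeq O/O(m)$ is the
homotopy fiber of $BO(m)\to BO$ over $x$. It has a canonical section
$\omega_m\colon\Sph\to\C_m$, and there are maps $\C_m\to\C_{m+1}$ preserving these
sections. For a space $X$ over $BO$ and a parametrized spectrum $\mathcal E$, put
\[\Th_X\mathcal E=\operatorname*{colim}_{x\in X}\,(\Sph^{-\gamma_x}\otimes\mathcal E_x).\]
This functor is exact and commutes with smashing with a fixed spectrum. Since
$\tau_{>n}BO(2n)\simeq B\times_{BO}BO(2n)$, we have $\Th_B\C_{2n}\simeq\Sigma F_n$
and $\Th_B(\omega_{2n})=\partial$.
\end{constr}

Put $Z_m=\Sigma^{\infty+1}\RP^\infty_m$. The space $O/O(m)$ is obtained from
$\RP^\infty_m$ by attaching cells of dimension at least $2m+1$, compatibly with
increasing $m$ \cite{Whitehead}. Including the fiber over the base point thus gives
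compatible maps $Z_m\to\Th_B\C_m$. As $B$ is $n$-connected, we obtain the
following.

\begin{lemma}\label{lem:conn}
The cofiber of $Z_{2n-1}\to\Th_B\C_{2n-1}$ is $(3n+1)$-connective, and that of
$Z_{2n}\to\Sigma F_n$ is $(3n+2)$-connective. In particular
$\tau_{\leq3n-1}F_n\simeq\tau_{\leq3n-1}\Sigma^\infty\RP^\infty_{2n}$.\qed
\end{lemma}

The spectrum $Z_{2n-1}$ will play the role of the auxiliary spectrum $Y$ of
\cite{PS}. The next lemma makes no connectivity assumption on the base, and this
is the source of the improved range.

\begin{lemma}\label{lem:untwist}
Let $m\geq1$, and let $X$ be a CW complex over $BO$ of dimension at most $2m+1$.
\begin{enumerate}
\item If $w_i(\gamma)$ vanishes on $X$ for all $i>m$, then $\omega_m|_X$ lifts to
$\bar H\otimes\C_m$.
\item Suppose that $\omega_m|_X$ lifts to $\bar H^s\otimes\C_m$. Let $X'$ have
dimension at most $2m+1$, and let $X'\to X$ be zero on cohomology in positive
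degrees. Then $\omega_m|_{X'}$ lifts to $\bar H^{s+1}\otimes\C_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The colimit of $\C_m$ over $BO$ is $\Sigma^\infty(BO/BO(m))$. The relative
Stiefel--Whitney classes $w_i\in H^i(BO,BO(m))$ therefore define a map
\[w\colon H\otimes\C_m\longrightarrow\bigoplus_{i>m}\Sigma^iH\]
to a constant parametrized spectrum, and $w$ takes $\omega_m$ to
$(w_i(\gamma))_{i>m}$. By \cite{Borel}, the relative class $w_i$ restricts to the
nonzero element of $H^i(Z_m)$. Hence the fiber of $w$ is $(2m+2)$-connective.

Since $\bar H$ is connective, the fiber of $\bar H^s\otimes w$ is also
$(2m+2)$-connective. Its target is a constant sum of spectra $\Sigma^iH$ with
$i>m$. So over a complex of dimension at most $2m+1$, homotopy classes of sections
of $H\otimes\bar H^s\otimes\C_m$ inject naturally into a product of cohomology
groups of positive degree. Both claims now follow from the fiber sequence
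\[\bar H^{s+1}\otimes\C_m\to\bar H^s\otimes\C_m\to H\otimes\bar H^s\otimes\C_m.\qedhere\]
\end{proof}

\section{Splitting $MT\theta_n$}\label{sec:split}

We first bound the Adams filtration of the connecting map from below, and then
prove a sharp vanishing line.

\subsection{The Adams filtration}
Let $BO_j=BO\langle k\rangle$, where $k$ is the $j$th positive integer congruent
to $0,1,2$ or $4$ modulo $8$. Thus $B=BO_{h+1}$. Stong \cite{Stong} proved that in
degrees below $2^j$, the ring $H^*(BO_j)$ is generated by Steenrod operations on
the fundamental class. Consequently
\begin{equation}\label{eq:stong}
H^i(BO_j)\to H^i(BO_{j+1})\text{ is zero for }0<i<2^j.
\end{equation}

To avoid losing a dimension when passing to skeleta, we use the following lemma.

\begin{lemma}\label{lem:skeleton}
Let $X$ be a finite connected complex of dimension at most $N$, where $N\geq2$,
and let $Y$ be a simply connected CW complex. A map $f\colon X\to Y$ which is zero
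on reduced mod $2$ homology is homotopic to a map $X\to Y^{(N)}$ with the same
property.
\end{lemma}
\begin{proof}
Make $f$ cellular. Only degree $N$ needs attention. The map $f$ carries the mod
$2$ cellular $N$-cycles of $X$ to boundaries in $Y$. Extend this to a linear map
from all mod $2$ $N$-chains of $X$ to boundaries, and lift the extension to a
homomorphism $\psi\colon C_N(X;\Z)\to C_{N+1}(Y;\Z)$. On each $N$-cell $e$, alter
$f$ by the attaching map of $\psi(e)$ in $\pi_NY^{(N)}$. This does not change the
homotopy class of $f$ as a map to $Y$, and the new map kills all mod $2$
$N$-cycles.
\end{proof}

\begin{proposition}\label{prop:filtration}
Let $2n<N\leq3n$, and suppose that $s=h-\mu(n,N)\geq1$. Then $\partial|_{E_N}$
factors through the map $\bar H^s\otimes Z_{2n-1}\to Z_{2n}\to\Sigma F_n$.
\end{proposition}
\begin{proof}
Let $t=\lfloor\log_2N\rfloor$, so that $h\geq t$, and let $X_j$ be a finite
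$N$-skeleton of $BO_j$. By \eqref{eq:stong} and Lemma \ref{lem:skeleton}, there
are $h-t$ maps over $BO$
\[B^{(N)}=X_{h+1}\to X_h\to\dots\to X_{t+1},\]
each zero on reduced cohomology. Lemma \ref{lem:untwist}(2) with $m=2n-1$ shows
that $\omega_{2n-1}$ lifts to $\bar H^{h-t}\otimes\C_{2n-1}$ over $B^{(N)}$.

If $\mu(n,N)=t-1$ we gain one more step. On $BO_{t+1}$ we have $w_i=0$ for
$0<i<2^t$, by \eqref{eq:stong}. For $2^t<i<3\cdot2^{t-1}$, put $q=2^{t-1}$ and
$p=i-q$. The Wu formula gives $0=\Sq^qw_p=\binom{p-1}{q}w_i=w_i$. So $w_i=0$ on
$X_{t+1}$ for all $i\geq2n$, and Lemma \ref{lem:untwist}(1) provides a lift to
$\bar H\otimes\C_{2n-1}$ already over $X_{t+1}$.

In either case $\omega_{2n-1}$ lifts to $\bar H^s\otimes\C_{2n-1}$ over $B^{(N)}$.
Taking Thom spectra, we factor $\partial|_{E_N}$ through
$\bar H^s\otimes\Th_B\C_{2n-1}$. Since $N\leq3n$, Lemma \ref{lem:conn} lifts this
factorization to $\bar H^s\otimes Z_{2n-1}$.
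\end{proof}

\subsection{The vanishing line}
For a bounded below $\A$-module $M$ of finite type, let $\beta_s(M)$ be the lowest
degree of the $s$th term of its minimal free resolution. Then $\beta_s(M)-s$ is
nondecreasing in $s$, and $\Ext^{s,t}_\A(M,\F_2)=0$ for $t<\beta_s(M)$. The Adams
spectral sequence therefore gives the following principle.
\begin{itemize}
\item[$(*)$] Let $Y$ be a bounded below spectrum of finite type, and let $X$ be a
finite spectrum of dimension less than $\beta_s(H^*Y)-s$. Then every map $X\to Y$
of Adams filtration at least $s$ has odd order.
\end{itemize}

Let $\A_0$ be the exterior algebra on $\Sq^1$. Adams \cite[Theorem 2.1]{Adams}
proved that if $M$ is $\A_0$-free, then $\beta_{4k+r}(M)-\beta_0(M)$ is at least
$12k$, $12k+2$, $12k+4$, $12k+7$ for $r=0,1,2,3$ respectively. The syzygies of $M$
are again $\A_0$-free. Applying the theorem to them gives
\begin{equation}\label{eq:adams}
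\beta_{s+1}(M)\geq\beta_s(M)+2,\qquad\beta_{s+4}(M)\geq\beta_s(M)+12.
\end{equation}

\begin{lemma}\label{lem:sq3}
If $M$ is $\A_0$-free and $\Sq^3$ is injective on its lowest nonzero group, then
$\beta_1(M)\geq\beta_0(M)+3$.
\end{lemma}
\begin{proof}
A relation of degree $\beta_0(M)+2$ has the form $\Sq^2x+\Sq^1x'=0$, where $x$ and
$x'$ are sums of minimal generators. Applying $\Sq^1$ gives $\Sq^3x=0$, so $x=0$.
Then $\Sq^1x'=0$, so $x'$ lies in the image of $\Sq^1$, and $x'=0$ by minimality.
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $s\geq1$, and let $X$ be a finite spectrum of dimension less than
$2n+\kappa_n(s)$. Then every composite $X\to\bar H^s\otimes Z_{2n-1}\to Z_{2n}$ is
null.
\end{proposition}
\begin{proof}
Since $Z_{2n-1}[\frac12]=0$, the first map has order a power of $2$. It is
therefore enough to show that the composite has odd order. The module
$M=H^*Z_{2n-1}$ is $\A_0$-free, with $\beta_0(M)=2n$.

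Suppose that $n$ is even. Then $\binom{2n-1}{3}$ is odd, so Lemma \ref{lem:sq3}
and \eqref{eq:adams} show that $\beta_s(M)-2n$ is at least $0,3,5,7$ for
$s=0,1,2,3$. Hence $\beta_s(M)-s\geq2n+\kappa_n(s)$ for all $s$, and $(*)$ applies
with $Y=Z_{2n-1}$. If $n$ is odd and $4\mid s$, the same inequality follows
directly from \eqref{eq:adams}.

Suppose now that $n$ is odd and $4\nmid s$. Let $x_i$ generate
$H^{2n+1+i}(Z_{2n})$, and assign it \emph{relative degree} $i$. We have
\[\Sq^1x_0=0,\quad\Sq^2x_0=\Sq^1x_1=x_2,\quad\Sq^2x_1=x_3,\quad\Sq^1x_3=x_4.\]
Choose a map
\[Z_{2n}\to\Sigma^{2n+1}H\Z\oplus\Sigma^{2n+2}H\oplus\bigoplus_k\Sigma^{d_k}H\]
which is onto in cohomology, whose first two fundamental classes $e_0,e_1$ map to
$x_0,x_1$, and whose other fundamental classes have relative degree at least $5$.
Let $Y$ be its fiber and $R$ its kernel in cohomology, so that
$H^*Y=\Sigma^{-1}R$. The map is an isomorphism on $\Sq^1$-homology, so $R$ is
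$\A_0$-free.

In relative degrees at most $3$, the module $R$ has basis $r=\Sq^2e_0+\Sq^1e_1$
and $\Sq^1r=\Sq^3e_0$. Since $\Sq^3r=\Sq^3\Sq^1e_1\neq0$, Lemma \ref{lem:sq3} shows
that the first syzygy of $R$ starts in relative degree at least $5$. An element of
that syzygy in relative degree $5$ has the form
\[z=a\Sq^3r+a'\Sq^2\Sq^1r+\Sq^1r'\]
in the free cover of $R$, where $a,a'\in\F_2$ and $r'$ is a sum of generators of
relative degree $4$. We have $\Sq^3z=a\Sq^5\Sq^1r+\Sq^3\Sq^1r'$. If this vanishes,
then $a=0$ and $r'=0$. In that case $a'=0$ too, because
$\Sq^2\Sq^1r=\Sq^5e_0\neq0$ in $R$. By Lemma \ref{lem:sq3} and \eqref{eq:adams},
the second syzygy starts in relative degree at least $8$.

Thus $\beta_j(H^*Y)-2n$ is at least $2,5,8$ for $j=0,1,2$. Since $4\nmid s$, it
follows from \eqref{eq:adams} that
\[\beta_{s-1}(H^*Y)-(s-1)\geq2n+2s.\]
All mod $2$ classes on $Z_{2n-1}$ vanish on $\bar H\otimes Z_{2n-1}$. So do all
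integral classes, as they are Bocksteins. Hence $\bar H\otimes Z_{2n-1}\to Z_{2n}$
lifts to $Y$. Our composite therefore factors through a map $X\to Y$ of Adams
filtration at least $s-1$, and $(*)$ applies.
\end{proof}

\subsection{The range}
We collect the elementary facts about $N(n)$ that we need. Note that $\kappa_n$ is
increasing, and that $\mu(n,N)$ is nondecreasing in $N$.

\begin{lemma}\label{lem:arith}
\begin{enumerate}
\item For all $n$ we have $3n-2\lfloor\log_23n\rfloor-2\leq N(n)\leq3n$.
\item If $n$ is odd, then $N(n)<3n-2\log_2n+4$.
\item If $n$ is even, then $N(n+1)\leq N(n)+8$.
\item If $n\geq9$, then $N(n)\geq2n+4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\mu\geq1$ and $2h\leq n+2$, the number $N=3n$ satisfies \eqref{eq:N}.
Hence $N(n)\leq3n$ and $\mu(n,N(n))\leq\lfloor\log_23n\rfloor$. The lower bound
follows because $\kappa_n(h-\mu)\geq n-2\mu-2$.

(2) For $N>2n$ we have $\mu(n,N)>\log_2n-1$. So the right side of \eqref{eq:N} is
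less than the positive number $n+3-2\log_2n$.

(3) We have $\phi(n+1)\leq h+1$ and $\mu(n+1,N(n)+8)\geq\mu(n,N(n))-1$. Together
with $N(n)-2n\geq2(h-\mu(n,N(n)))-2$, these show that $N(n)+8$ satisfies
\eqref{eq:N} for $n+1$.

(4) For $n=9,\dots,15$, the values of $h-\mu(n,2n+3)$ are $2,3,2,3,3,3,2$. For
$n\geq16$ the value is at least $3$. In each case its image under $\kappa_n$ is at
least $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Put $N=N(n)-1$. If $N=2n$ there is nothing to prove, as $F_n$ is $2n$-connective.
Otherwise $0<N-2n<\kappa_n(s)$ for $s=h-\mu(n,N)$, so $s\geq1$. Propositions
\ref{prop:filtration} and \ref{prop:vanish} show that $\partial|_{E_N}$ is null.
Now apply Lemmas \ref{lem:criterion}, \ref{lem:conn} and \ref{lem:arith}(1).
\end{proof}

\section{Obstructions to splitting $MT\theta_n$}\label{sec:sharp}

We derive an integrality condition from a splitting, and then construct homology
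classes on which it fails.

\subsection{Spinor integrality}
Let $\rho=\prod_i\cosh(x_i/2)$ be the rational characteristic class of $\gamma$,
where $\pm x_i$ are the Chern roots of its complexification. Let $\ph_n$ be the
component of $\ch(\gamma\otimes\mathbb C)$ in degree $2n$. Since $B$ is
$n$-connected, $H^{2n}(B;\Q)$ contains no products. It is therefore zero for odd
$n$, and spanned by $\ph_n$ for even $n$.

\begin{proposition}\label{prop:spinor}
Let $n\geq2$ and $N>2n$, and suppose that $\partial|_{E_N}$ is null.
\begin{enumerate}
\item The class $2^n\rho$ is the Chern character of an element of $KU^0(B^{(N)})$.
\item If $n$ is odd and $N\leq3n$, the same holds for $2^{n-1}\rho$.
\item If $n$ is even and $N\leq3n$, then for some $\eta\in\Q$ the class
$2^{n-1}\rho+\eta\ph_n$ is the Chern character of the complexification of an
element of $KO^{2n}(B^{(N)})$.
\end{enumerate}
\end{proposition}
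\begin{proof}
The inclusion $E_N\to\MO$ lifts to a map $\sigma\colon E_N\to\Sigma^{2n}MT\theta_n$.
The half-spin representations define bundles $\Delta^\pm$ over $\tau_{>n}BO(2n)$
with
\[\ch\Delta^\pm=2^{n-1}\rho\pm\frac e2\prod_i\frac{\sinh(x_i/2)}{x_i/2},\]
where $e$ is the Euler class. They are real if $2n\equiv0\pmod8$ and quaternionic
if $2n\equiv4\pmod8$. So for even $n$ they come from $KO^{2n}$.

Let $U\in KO^0(\MO)$ be the Thom class of \cite{ABS}. Its character is
$\mathfrak aU_H$, where $U_H$ is the Thom class in rational cohomology and
$\mathfrak a\in1+H^{>n}(B;\Q)$. By the Thom isomorphism,
$\sigma^*(\Delta^\pm U)=D^\pm U$ for classes $D^\pm$ on $B^{(N)}$. These lie in
$KO^{2n}$ if $n$ is even, and in $KU^0$ if $n$ is odd.

On classes pulled back from $\MO$, the map $\sigma^*$ is restriction to $E_N$.
Hence $\ch(D^++D^-)=2^n\rho$, which proves (1). Next,
\[\ch(\Delta^+U)=2^{n-1}\rho\,\mathfrak aU_H+\tfrac12eU_H+(\text{terms of degree}>3n).\]
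Write $\sigma^*(\frac12eU_H)=e'U_H$, with
$e'\in H^{2n}(B^{(N)};\Q)=H^{2n}(B;\Q)$. If $N\leq3n$, then $e'\mathfrak a=e'$ on
$B^{(N)}$, and so $\ch D^+=2^{n-1}\rho+e'$. This proves (2) and (3).
\end{proof}

\subsection{Test objects}
\begin{definition}
A \emph{test object of type $(a,b)$} is a finite spectrum $X$ with classes
$\xi\in ku^{2a}(X)$ and $y\in ku_{2b}(X)$. Regard these classes as elements of
$KU^0(X)$ and $KU_0(X)$. The \emph{polynomial} of the test object is
\[P(w)=\sum_{j=a}^bP_jw^j,\qquad P_j=2^{b-a}\langle\ch_j\xi,\ch y\rangle,\]
where $\ch_j$ has degree $2j$. The object is \emph{geometric} if $X$ is the
suspension spectrum of the suspension of a finite complex. It has \emph{torsion
ends} if the images of $\xi$ in $H^{2a}(X;\Z)$ and of $y$ in $H_{2b}(X;\Z)$ are
killed by $2$.
\end{definition}

Under smash products, types add and polynomials multiply. A smash product has
torsion ends if one of its factors does. All the polynomials below lie in
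$\Z_{(2)}[w]$, and congruences are taken in this ring.

We have
\[\log\cosh(x/2)=\sum_{j>0\text{ even}}\lambda_j\frac{x^j}{j!},\qquad
\lambda_j=\frac{(2^j-1)B_j}{j}.\]
Von Staudt's theorem gives $\nu(\lambda_j)=-1-\nu(j)$. Put
$\Lambda(P)=\sum_{j>0\text{ even}}\lambda_jP_j$.

\begin{lemma}\label{lem:evaluate}
Let $(X,\xi,y)$ be a geometric test object of type $(h,b)$, with torsion ends if
$n$ is even. Then the realification of $\xi$ lifts to a map $V\colon X\to B$, and
\[\langle V^*\rho,\ch y\rangle=2^{h-b}\Lambda(P).\]
The class $V_*y$ comes from $KU_0(B^{(2b)})$. If $n$ is even, then
$\langle V^*\ph_n,\ch y\rangle=2^{h-b+1}P_n$, and the realification of $V_*y$ in
$KO_{2n+4}(B)$ comes from the skeleton of dimension $2n+\kappa_n(b-n)$.
\end{lemma}
\begin{proof}
Realification gives a map $\Sigma^{2q}ku=\tau_{\geq2q}KU\to\tau_{\geq2q}KO$. If
$2q\equiv6\pmod8$, its target is $\tau_{\geq2q+2}KO$. If $2q\equiv0\pmod8$, its
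composite with $\tau_{\geq2q}KO\to\Sigma^{2q}H\Z$ is twice the generator. In that
case a class whose image in integral homology or cohomology is killed by $2$ lifts
to $\tau_{\geq2q+1}KO$.

Take $q=h$. For $n\equiv0,1,\dots,7\pmod8$, the values of $2h-n$ are
$0,1,2,1,2,1,0,-1$. In each case we obtain a lift to $\tau_{\geq n+1}KO$. We have
$V^*\rho=\exp(\sum\lambda_j\ch_j\xi)$, and $V^*\ph_n=2\ch_n\xi$ for even $n$. Since
products vanish on a suspension, the two formulas follow. The statement about
$V_*y$ holds because $ku_{2b}(B^{(2b)})\to ku_{2b}(B)$ is onto.

Finally let $n$ be even, and take $q=n+2-b$. We may view $y$ as an element of
$\pi_{2n+4}(X\otimes\tau_{\geq2q}KU)$. By the first paragraph, its realification
lifts to $\pi_{2n+4}(X\otimes\tau_{\geq p}KO)$ with $p=4-\kappa_n(b-n)$. Every
element of $\pi_{2n+4}(B\otimes\tau_{\geq p}KO)$ comes from the
$(2n+4-p)$-skeleton of $B$.
\end{proof}

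\begin{lemma}\label{lem:CP}
Let $a,b,c$ be positive integers with
\[2a\leq b,\qquad2c\leq b,\qquad2c-\alpha(c)\geq b-a.\]
Put $u=w(w-1)$. There is a finite pointed complex carrying a test object of type
$(a,b)$ whose polynomial is, up to a unit of $\Z_{(2)}$,
\[w^{b-2c}\prod_{k=1}^c(u-2m_k)\qquad\text{for some }m_k\in\Z.\]
In particular $P\equiv w^{b-c}(w+1)^c\pmod2$. The object is geometric if $2c<b$.
\end{lemma}
\begin{proof}
The sphere $S^2$ carries an object of type $(1,1)$ with polynomial $w$. Now let
$q$ be a power of $2$, and let $L=\mathcal O(1)$ on $\CP^{2q}$. Take $\xi=L-1$, and
let $y$ be the reduced part of the $ku$-fundamental class capped with $L^{-q-1}$.
This object has type $(1,2q)$. By Riemann--Roch, its polynomial is
\begin{equation}\label{eq:CP}
2^{2q-1}\binom{w+q-1}{2q}=\frac{2^{2q-1}}{(2q)!}\prod_{k=1}^q\big(u-k(k-1)\big).
\end{equation}
The constant in front of the product is a unit of $\Z_{(2)}$.

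Put $r=2c-(b-a)$. The hypotheses give $\alpha(c)\leq r\leq c$, so $c$ is a sum of
exactly $r$ powers of two $q_1,\dots,q_r$. Take the smash product of
$\CP^{2q_1},\dots,\CP^{2q_r}$ and $b-2c$ copies of $S^2$.
\end{proof}

\begin{lemma}\label{lem:T}
There is a geometric test object $T$ of type $(8,14)$ with torsion ends whose
polynomial is congruent to $w^9(w+1)^4$ modulo $2$.
\end{lemma}
\begin{proof}
An object of type $(0,3)$ determines the element $\xi_*y\in ku_6(ku)$, and its
polynomial depends linearly on this element. By \eqref{eq:CP}, the objects
$(\Sigma^{-2}\CP^2)^{\otimes3}$ and $\Sigma^{-2}\CP^4$ have polynomials $(w-1)^3$
and $\frac13(w+1)(w-1)(w-2)$. Subtracting three times the second from the first
gives an element $z\in ku_6(ku)$ with polynomial $(w-1)(3-w)$.

The coefficient of $w^3$ vanishes, so the image of $z$ in $H_6(ku;\Z)$ is torsion.
The Bockstein homology of $H_*(ku)=\F_2[\zeta_1^2,\zeta_2^2,\zeta_3,\dots]$ is
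$\F_2[\zeta_1^2]$, which is concentrated in even degrees. So the $2$-primary
torsion in $H_*(ku;\Z)$ has exponent $2$. After multiplying $z$ by an odd integer,
we may assume that its image is killed by $2$.

Let $T_1$ be a finite $7$-skeleton of $ku$, with $\xi$ the inclusion and $y=z$.
Let $T_2$ be the sixfold suspension of the Spanier--Whitehead dual of $T_1$, with
the roles of $\xi$ and $y$ exchanged. Both have type $(0,3)$. If $P$ is the
polynomial of $T_1$, then that of $T_2$ is $w^3P(1/w)$. The image of $y$ is killed
by $2$ for $T_1$, and the image of $\xi$ is killed by $2$ for $T_2$. So
$T=\Sigma^{16}T_1\otimes T_2$ has torsion ends and the stated polynomial. The cells
of $\Sigma^{-1}T$ lie in dimensions $14$ to $28$, so $T$ is geometric by the
Freudenthal suspension theorem.
\end{proof}

\subsection{Odd $n$}
\begin{proposition}\label{prop:odd}
Let $n\geq9$ be odd. Then $N(n)=2b$ is even, and there is a geometric test object
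of type $(h,b)$ with $2^{n-1+h-b}\Lambda(P)\notin\Z$.
\end{proposition}
\begin{proof}
Put $N=N(n)$, $t=\lfloor\log_2N\rfloor$ and $\mu=\mu(n,N)$. By Lemma
\ref{lem:arith}(4), we have $N\geq2n+4$ and $t\geq4$. The function $\mu(n,-)$ jumps
only at even numbers and $\kappa_n$ takes even values, so $N=2b$ is even. Now $N$
satisfies \eqref{eq:N} and $N-2$ does not, while $\mu(n,N-2)\geq t-1$. Hence
\begin{equation}\label{eq:b}
n-\mu\leq b-h\leq n-t+1.
\end{equation}
It therefore suffices to find an object with $\nu(\Lambda(P))=-\mu$.

Put $J=2^{t-1}$, so that $8\leq J\leq b<2J$ and $\nu(\lambda_J)=-t$. For every other
even $j\leq b$ we have $\nu(\lambda_j)\geq-t+1$, with equality only for $j=J/2$ or
$j=3J/2$. We apply Lemma \ref{lem:CP} with $a=h$, noting that $2h\leq n+1\leq b$.
In each case below $2c<b$, and we check that $2c-\alpha(c)\geq b-h$.

\emph{Case 1: $J>n$.} Here $\mu=t$. Take $c=J/2-1$. By \eqref{eq:b},
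\[2c-\alpha(c)=J-t\geq b-h\qquad\text{and}\qquad0\leq b-J\leq h-t<J/2.\]
So $P_J\equiv\binom{c}{b-J}$ is odd by Lucas' theorem, and $\nu(\Lambda(P))=-t$.

In the other two cases $J<n$, and so $h\geq\phi(J+1)=J/2+1$.

\emph{Case 2: $J<n$ and $b\geq3J/2$.} Again $\mu=t$. Take $c=b-J$, and write
$c=J/2+x$. Since $\alpha(c)\leq1+x$, we have $2c-\alpha(c)\geq J+x-1\geq b-h$. The
coefficient $P_J\equiv\binom cc$ is odd, so $\nu(\Lambda(P))=-t$.

\emph{Case 3: $J<n$ and $b<3J/2$.} Here $\mu=t-1$. Put $D=b-J$. By \eqref{eq:b} we
have $D\geq J/2+3-t$, and so $J/4<D<J/2$. Take $c=D+J/4$, and write $c=J/2+x$. As
before, $2c-\alpha(c)\geq J+x-1\geq b-h$. Up to a unit,
\[P\equiv w^{b-2c}(u^c+2m\,u^{c-1})\pmod4\]
for some integer $m$. Hence, up to a unit,
\[P_J\equiv\binom cD+2m\binom{c-1}{D-2}\pmod4.\]
Adding $D$ and $J/4$ in base $2$ produces exactly one carry. Adding $D-2$ and
$J/4+1$ produces at least one, since both are less than $J/2$ and their sum is
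not. By Kummer's theorem, $\nu(P_J)=1$. Moreover $P_{J/2}=0$ because $J/2<h$, and
$P_{3J/2}=0$ because $3J/2>b$. Thus $\nu(\Lambda(P))=-t+1$.
\end{proof}

\subsection{Even $n$}
\begin{proposition}\label{prop:even}
Let $n$ be even and not exceptional, and put $t=\lfloor\log_23n\rfloor$ and
$N=2n+\kappa_n(h-t)$. Then $\partial|_{E_N}$ is not null.
\end{proposition}
\begin{proof}
Every even number from $2$ to $48$ is exceptional, so $n\geq50$, $t\geq7$ and
$2n<N\leq3n$. Put $J=2^{t-1}$ and $b=n+h-t$. Since $2J+2t+8\leq3n<4J$, we have
\[J+4\leq b\leq2J-4.\]

Suppose that $\partial|_{E_N}$ is null. Let $\eta$ be as in Proposition
\ref{prop:spinor}(3), and take a geometric test object of type $(h,b)$ with torsion
ends. By Lemma \ref{lem:evaluate}, the realification of $V_*y$ comes from
$KO_{2n+4}(B^{(N)})$. Pairing it with the class in $KO^{2n}(B^{(N)})$ gives an
element of $\pi_4KO$, whose complexification is an even integer.

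The complexification of the realification of $y$ is $y+\bar y$, and $y$ and
$\bar y$ pair equally with classes of degree divisible by $4$. Therefore
\[2\big\langle V^*(2^{n-1}\rho+\eta\ph_n),\ch y\big\rangle=2^t\Lambda(P)+\eta'P_n\in2\Z,\]
where $\eta'=2^{h-b+2}\eta$ does not depend on the test object. For
$P\in\Z_{(2)}[w]$ we have $2^t\Lambda(P)\equiv P_J\pmod2$, and so
\begin{equation}\label{eq:dependent}
P_J+\eta'P_n\in2\Z_{(2)}.
\end{equation}
We will find two objects whose vectors $(P_J,P_n)$ are linearly independent modulo
$2$. One of them has $P_n$ odd, which forces $\eta'\in\Z_{(2)}$. Then
\eqref{eq:dependent} contradicts independence.

Call $c>4$ \emph{admissible} if
\[2c\leq b-6\qquad\text{and}\qquad2c-\alpha(c-4)\geq n-t+2.\]
For such $c$, Lemma \ref{lem:CP} applies to the triple $(h-8,b-14,c-4)$. Smashing
the resulting object with $T$ from Lemma \ref{lem:T} gives a geometric object of
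type $(h,b)$ with torsion ends. Its polynomial satisfies
$P\equiv w^{b-1-c}(w+1)^c\pmod2$. Thus
\[(P_J,P_n)\equiv\left(\binom cD,\binom c{D'}\right)\pmod2,\qquad
D=b-1-J,\quad D'=b-1-n=h-t-1.\]
Powers of two are exceptional, so $J\neq n$.

\emph{Case 1: $J>n$.} Here $0\leq D<D'<J/2$ and $D'-D=J-n$. Put $l=\nu(J-n)$. As
$n$ is not a difference of two powers of two, we have $J-n\geq3\cdot2^l$. In
particular $2^l\leq J/9$.

Take $c=J/2-1-d$ with $d\in\{0,2^l\}$. Then $2c\leq J-2\leq b-6$. Also
$\alpha(c-4)\leq t-3$, so
\[2c-\alpha(c-4)\geq J-2d-t+1\geq n-t+2.\]
Both values of $c$ are therefore admissible. For $0\leq k<J/2$, the number
$\binom ck$ is odd exactly when $k$ and $d$ have no binary digit in common. So
$d=0$ gives the vector $(1,1)$. Since $D$ and $D'$ differ in the digit $2^l$, the
choice $d=2^l$ gives $(1,0)$ or $(0,1)$.

\emph{Case 2: $J<n$.} As $n$ is not exceptional, we have $J+2t+6\leq n<4J/3$. Write
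$D'=J/2+x$. From $n\leq2h\leq n+2$ we obtain
\[x\geq2,\qquad J+2x+2t\leq n\leq J+2x+2t+2,\qquad D\geq J/2+3x+2t.\]
Let $2^m$ be the least power of two which is at least $x+t+2$. Since
$x+t+2<J/6+2$, we have $3\leq m\leq t-2$. Also $2^m\leq2(x+t+1)\leq3x+2t$.

Put $c_1=J/2+2^m-1$ and $c_2=D$, so that $c_1<c_2$. We have
$\alpha(c_1-4)=m$, and so
\[2c_1-\alpha(c_1-4)\geq J+2x+t+4\geq n-t+2.\]
We also have $2c_2\leq b-6$, because $b\leq2J-4$. Since $2c-\alpha(c-4)$ increases
with $c$, both $c_1$ and $c_2$ are admissible. As $c_1<D$ and $x<2^m$, the choice
$c_1$ gives the vector $(0,1)$. The choice $c_2$ gives a vector with first entry
$1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Theorem \ref{thm:split} gives $\ell(n)\geq N(n)-2$. By Lemma \ref{lem:criterion},
we have $\ell(n)\leq N-2$ whenever $\partial|_{E_N}$ is not null.

For odd $n\geq9$, Proposition \ref{prop:odd} and Lemma \ref{lem:evaluate} give a
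class in $KU_0(B^{(N(n))})$ on which $2^{n-1}\rho$ is not integral. Since
$N(n)\leq3n$, Proposition \ref{prop:spinor}(2) proves (1) for these $n$.

For even $n\geq8$, take the class just constructed for $n+1$, and push it forward
along $BO\langle n+2\rangle\to B$. This gives a class in $KU_0(B^{(N(n+1))})$ on
which $2^n\rho$ is not integral. Proposition \ref{prop:spinor}(1) and Lemma
\ref{lem:arith}(3) prove (3) for these $n$.

For $n=1,3,5,7$ we have $N(n)=3,7,12,15$. The classes $w_3\in H^*(BSO)$,
$w_7\in H^*(BSpin)$ and $w_{12},w_{15}\in H^*(BO\langle8\rangle)$ are nonzero
\cite{Stong}. If $\partial|_{E_N}$ is null, then
$H^N(\MO)\to H^N(\Sigma^{2n}MT\theta_n)$ is injective. But for $N>2n$ this map kills
the product of $w_N(\gamma)$ with the Thom class. This proves (1) and (3) for
$n\leq7$.

For (2), let $N=2n+\kappa_n(h-\lfloor\log_23n\rfloor)$. Proposition
\ref{prop:even} gives $\ell(n)\leq N-2$. Since $N(n)\leq3n$, we also have
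$N\leq N(n)$. Hence $\ell(n)=N-2=N(n)-2$.

The estimate $|\ell(n)-(3n-2\log_2n)|<8$ follows from (1), (3) and Lemma
\ref{lem:arith}(1),(2). The last assertion is part of Lemma \ref{lem:criterion}.
\end{proof}

\section{Applications to $B\Diff(W^{2n}_g,D^{2n})$}

The $k$th homology group of a space depends only on its Postnikov truncation
$\tau_{\leq k}$. Combining Theorem \ref{thm:split} with
\cite[Theorem 4.1]{GRWguide} therefore gives the following.

\begin{corollary}
Let $n\geq3$ and $k\leq\min\big(\frac{g-3}2,\,N(n)-2n-2\big)$. Then
\[H_k(B\Diff(W^{2n}_g,D^{2n});\Z)\cong
H_k\big(\Omega_0^{\infty+2n}\MO\times\Omega_0^{\infty+2n}\Sigma^\infty\RP^\infty_{2n};\Z\big).\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:H2}]
For $n\geq9$, Lemma \ref{lem:arith}(4) and Theorem \ref{thm:split} give
$\pi_kMT\theta_n\cong G_k$ for $k=1,2$. The rest of the argument is that of
\cite[Section 4.1]{PS}. The first $k$-invariant of the infinite loop space
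$\Omega^\infty_0MT\theta_n$ vanishes, so its $2$-truncation is
$K(G_1,1)\times K(G_2,2)$. Its second homology group is thus
$H_2(G_1;\Z)\oplus G_2$. For $g\geq7$ this agrees with the second homology group of
$B\Diff(W^{2n}_g,D^{2n})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Adams} J. F. Adams, \emph{A periodicity theorem in homological algebra},
Proc. Cambridge Philos. Soc. 62 (1966), 365--377.
\bibitem{ABS} M. F. Atiyah, R. Bott and A. Shapiro, \emph{Clifford modules},
Topology 3 (1964), suppl. 1, 3--38.
\bibitem{AH} M. F. Atiyah and F. Hirzebruch, \emph{Quelques th\'eor\`emes de
non-plongement pour les vari\'et\'es diff\'erentiables}, Bull. Soc. Math. France 87
(1959), 383--396.
\bibitem{Borel} A. Borel, \emph{La cohomologie mod 2 de certains espaces
homog\`enes}, Comment. Math. Helv. 27 (1953), 165--197.
\bibitem{Davis} D. M. Davis, \emph{Connective coverings of $BO$ and immersions of
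projective spaces}, Pacific J. Math. 76 (1978), 33--42.
\bibitem{DGM} D. M. Davis, S. Gitler and M. Mahowald, \emph{The stable geometric
dimension of vector bundles over real projective spaces}, Trans. Amer. Math. Soc.
268 (1981), 39--61; correction, ibid. 280 (1983), 841--843.
\bibitem{GRWab} S. Galatius and O. Randal-Williams, \emph{Abelian quotients of
mapping class groups of highly connected manifolds}, Math. Ann. 365 (2016),
857--879.
\bibitem{GRWguide} S. Galatius and O. Randal-Williams, \emph{Moduli spaces of
manifolds: a user's guide}, in Handbook of Homotopy Theory, CRC Press, 2020.
\bibitem{GM} S. Gitler and M. Mahowald, \emph{The geometric dimension of real
stable vector bundles}, Bol. Soc. Mat. Mexicana (2) 11 (1966), 85--107.
\bibitem{Mayer} K. H. Mayer, \emph{Elliptische Differentialoperatoren und
Ganzzahligkeitss\"atze f\"ur charakteristische Zahlen}, Topology 4 (1965), 295--313.
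\bibitem{Miyata} T. Miyata, \emph{Note on direct summands of modules}, J. Math.
Kyoto Univ. 7 (1967), 65--69.
\bibitem{PS} J. S. Pedersen and A. Senger, \emph{Splitting the Madsen-Tillmann
spectra $MT\theta_n$}, arXiv:2503.10507 (2025).
\bibitem{Stong} R. E. Stong, \emph{Determination of $H^*(BO(k,\dots,\infty),Z_2)$
and $H^*(BU(k,\dots,\infty),Z_2)$}, Trans. Amer. Math. Soc. 107 (1963), 526--544.
\bibitem{Whitehead} J. H. C. Whitehead, \emph{On the groups $\pi_r(V_{n,m})$ and
sphere-bundles}, Proc. London Math. Soc. (2) 48 (1944), 243--291.
\end{thebibliography}
\end{document}
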